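\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title{A counting proof that sublacunary sequences\\ are strong sweeping out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence $(a_n)$ of positive integers is strong sweeping out if every
aperiodic system has arbitrarily small sets whose ergodic averages along
$(a_n)$ have upper limit $1$ and lower limit $0$ almost everywhere. Mondal,
Roy and Wierdl proved this property under the condition
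$a_{n+1}/a_n\ge 1+1/(\log\log n)^{1-\eta}$, using rotations of tori of large
dimension. We give a short, self-contained proof in which a double count of
subset sums replaces that construction. It needs only
$a_{n+1}/a_n\ge 1+1/\log n$. This answers both of their open problems, and the
exponent of $\log n$ is best possible.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

We write $[N]=\{1,\dots,N\}$, and $\#S$ for the size of a finite set $S$. A
\emph{system} $(X,\Sigma,\mu,T)$ is a measure preserving map $T$ of a Lebesgue
probability space, not necessarily invertible or ergodic. It is
\emph{aperiodic} if its periodic points form a null set.

Birkhoff's theorem may fail when an orbit is sampled only at the times
$a_1,a_2,\dots$. The first example is due to Krengel~\cite{K}, and
Bellow~\cite{B} found that it fails in $L^p$, $p<\infty$, along every
\emph{lacunary} sequence, that is, whenever $\inf_n a_{n+1}/a_n>1$. Our result
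says that much slower growth already forces the worst possible failure.

\begin{thm}[Strong sweeping out under a logarithmic condition]\label{thm:main}
Let $(a_n)$ be a sequence of positive integers such that
\begin{equation}\label{eq:growth}
  \frac{a_{n+1}}{a_n}\ge 1+\frac1{\log n}\qquad\text{for all large }n.
\end{equation}
Given an aperiodic system $(X,\Sigma,\mu,T)$ and $\epsilon>0$, one can find
$E\in\Sigma$ with $\mu(E)<\epsilon$ such that, for almost every $x$,
\begin{equation}\label{eq:sso}
  \limsup_{N\to\infty}\frac1N\sum_{n\in[N]}\one_E(T^{a_n}x)=1
  \quad\text{and}\quad
  \liminf_{N\to\infty}\frac1N\sum_{n\in[N]}\one_E(T^{a_n}x)=0.
\end{equation}
\end{thm}

For instance, the theorem applies to $a_n=\lfloor e^{2n/\log(n+1)}\rfloor$.

\begin{defn}[Strong sweeping out]
A sequence for which the conclusion of Theorem~\ref{thm:main} holds is called
\emph{strong sweeping out}.
\end{defn}

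Akcoglu, Bellow, Jones, Losert, Reinhold-Larsson and Wierdl~\cite{ABJLRW}
established this property for lacunary sequences, and Jones~\cite{J} for finite
unions of them. The work closest to ours is that of Mondal, Roy and
Wierdl~\cite{MRW}, whose main theorem gives it under the condition
\begin{equation}\label{eq:MRW}
  \frac{a_{n+1}}{a_n}\ge 1+\frac1{(\log\log n)^{1-\eta}}
  \qquad\text{for some }\eta>0.
\end{equation}
See~\cite{DMW} for a recent account of the subject. Since \eqref{eq:MRW}
implies \eqref{eq:growth}, Theorem~\ref{thm:main} contains their theorem.

The proof in~\cite{MRW} follows the grid method of Jones~\cite{J} and
Mondal~\cite{M}. An initial segment of the sequence is split into $K$ very
lacunary pieces, and a Diophantine lemma supplies a rotation for each piece.
The $K$-dimensional torus is cut into small cubes, and each cube is assigned
its own block of indices. The dimension, the mesh and the length of the segment
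then have to be balanced against each other. A variant indicated in~\cite{MRW}
uses a theorem of Peres and Schlag~\cite{PS}. The proof below has none of these
steps. It observes that sums of well separated terms of the sequence are
distinct, and then counts such sums. The only outside result it uses, beyond
basic measure theory, is Baire's theorem.

The simpler argument also locates the right growth rate. Jones and
Wierdl~\cite[Corollary~2.14]{JW} obtained divergence in $L^2$ from
$a_{n+1}/a_n\ge1+(\log n)^{-1/2+\eta}$. Section~3 of~\cite{MRW} asks whether
$a_{n+1}/a_n>1+1/\log\log n$ implies strong sweeping out, and whether
\eqref{eq:growth} implies divergence for some $L^2$ function in every aperiodic
system. By Theorem~\ref{thm:main}, both answers are yes. In the other
direction, Jones, Lacey and Wierdl~\cite{JLW} showed that for each $\eta>0$ the
pointwise ergodic theorem holds in $L^2$ along some sequence with
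$a_{n+1}/a_n\ge1+(\log n)^{-1-\eta}$ for all large $n$. So $\log n$ in
\eqref{eq:growth} cannot be replaced by any higher power of it.

\section{Proof of the main result}

We use the averaging notation $\A_{n\in[N]}f_n=\frac1N\sum_{n\in[N]}f_n$ and
assume \eqref{eq:growth} from now on. For a finite set $S$ of indices, put
\[
  \sigma(S)=\sum_{n\in S}a_n .
\]

The idea is easiest to see when $a_n=2^n$. Divide the binary digits into long
blocks. Let $B$ consist of the integers with a prescribed, small proportion of
ones in each block, and let $D$ consist of those in which exactly one of these
ones is missing. If $d\in D$, then $d+2^n\in B$ for most $n$ in the deficient
block. Yet $D$ is much larger than $B$ when there are many blocks, because any
of them can be the deficient one.

Two lemmas carry this out in general. The first is the uniqueness argument for
Zeckendorf representations~\cite{Z}. The second uses geometrically growing
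blocks of indices, as in~\cite{MRW}, and the double count from Sperner's
theorem~\cite{Sp}. Its sets are similar in spirit to Ruzsa's niveau
sets~\cite{R}. The final passage from the integers to an arbitrary system is a
known principle (see \cite[Theorem~2.3]{ABJLRW} and \cite[Theorem~3.1]{M}). We
prove it in full, by random covering in the manner of Sawyer~\cite{Sa} and the
category argument of del Junco and Rosenblatt~\cite{dJR}.

We first record what is needed from \eqref{eq:growth}. For $m\ge3$ let
\[
  k(m)=\lceil 2\log m\,\log\log m\rceil ,
\]
a positive nondecreasing function. For large $n$ we have
$a_{n+1}-a_n\ge a_n/\log n$, and this lower bound is nondecreasing because
$\log(n+1)/\log n\le1+1/\log n$. If $m$ is large, then $m+k(m)\le2m$, and so
every $n\ge m+k(m)$ satisfies
\[
  a_{n+1}-a_n\ge\frac{a_{m+k(m)}}{\log 2m}
  \ge\frac{a_{m+1}}{\log 2m}\Bigl(1+\frac1{\log 2m}\Bigr)^{k(m)-1}
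  =a_{m+1}(\log m)^{1+o(1)}.
\]
Hence we can fix $m_0\ge3$ such that $(a_n)_{n\ge m_0}$ is strictly increasing
and
\begin{equation}\label{eq:gap}
  a_n+a_{m+1}\le a_{n+1}\qquad\text{whenever }m\ge m_0\text{ and }n\ge m+k(m).
\end{equation}
Call a finite set $S$ of integers $\ge m_0$ \emph{separated} if $n\ge m+k(m)$
for all $m<n$ in $S$. Subsets of separated sets are separated.

\begin{lem}\label{lem:unique}
Distinct separated sets have distinct sums $\sigma(S)$.
\end{lem}

\begin{proof}
We claim that a separated set $S$ with largest element $n$ satisfies
$a_n\le\sigma(S)<a_{n+1}$. This is clear if $S=\{n\}$. Otherwise let $m$ be the
second largest element. Induction on $\#S$ and \eqref{eq:gap} give
$\sigma(S)<a_n+a_{m+1}\le a_{n+1}$. Thus $\sigma(S)$ determines $n$. Subtracting
$a_n$ and repeating until the sum is $0$, we recover $S$.
\end{proof}

\begin{lem}\label{lem:count}
For every integer $Q\ge4$ there are finite nonempty sets $B$ and $D$ of
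nonnegative integers such that $\#D\ge Q^2\,\#B$ and
\begin{equation}\label{eq:BD}
  \sup_{N\ge Q}\A_{n\in[N]}\one_B(d+a_n)\ge1-\frac3Q
  \qquad\text{for every }d\in D.
\end{equation}
\end{lem}

\begin{proof}
Put
\[
  J_i=(Q^{i-1},Q^i]\cap\mathbb{Z},\qquad K_i=k(Q^i),\qquad
  s_i=\lfloor Q^{i-1}/K_i\rfloor .
\]
Since $K_i\sim 2(\log Q)\,i\log i$, the series $\sum_i s_i/Q^i$ diverges. Choose
a finite set $I$ of indices $i$, each with $Q^{i-1}\ge m_0$ and $s_i\ge1$, such
that $\sum_{i\in I}s_i/Q^i\ge Q^2$.

Let $\cB$ be the family of separated subsets of $\bigcup_{i\in I}J_i$ that have
exactly $s_i$ elements in $J_i$ for every $i\in I$. For $i\in I$, define $\cD_i$
in the same way, except that the one block $J_i$ contains $s_i-1$ elements. Set
\[
  B=\{\sigma(S):S\in\cB\},\qquad
  D=\bigcup_{i\in I}\{\sigma(S):S\in\cD_i\}.
\]

\emph{Adding an element.} Let $i\in I$, and let $S$ be a separated set with
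fewer than $s_i$ elements in $J_i$. If $n\in J_i$ is at distance at least $K_i$
from every $m\in S$, then $n\notin S$ and $S\cup\{n\}$ is separated, because
$k(\min\{m,n\})\le K_i$. The elements of $S$ inside $J_i$ rule out at most
$2K_i(s_i-1)$ values of $n$. Those outside $J_i$ together rule out at most $K_i$
values at each end of $J_i$. So the number of $n\in J_i$ that can be added is at
least
\[
  \#J_i-2K_is_i\ge Q^i-3Q^{i-1}>0.
\]
Starting from the empty set and adding one element at a time, we see that $\cB$
is nonempty. If $S\in\cD_i$, each such $n$ gives $S\cup\{n\}\in\cB$, and hence
$\sigma(S)+a_n\in B$. This proves \eqref{eq:BD}, with $N=Q^i$.

\emph{Removing an element.} There are $s_i\,\#\cB$ pairs $(S,n)$ with $S\in\cB$
and $n\in S\cap J_i$. The map $(S,n)\mapsto(S\setminus\{n\},n)$ sends them
injectively into $\cD_i\times J_i$, so $s_i\,\#\cB\le Q^i\,\#\cD_i$. The
families $\cD_i$ are pairwise disjoint, and Lemma~\ref{lem:unique} yields
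\[
  \#D=\sum_{i\in I}\#\cD_i\ge\#\cB\sum_{i\in I}\frac{s_i}{Q^i}\ge Q^2\,\#B.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first copy $B$ and $D$ into the given system. Let $Q\ge4$, take $B$ and $D$
from Lemma~\ref{lem:count}, and let $H=\max(B\cup D)$. By aperiodicity the
points $x,Tx,\dots,T^Hx$ are distinct for almost every $x$. Hence there is a
finite measurable partition of $X$ such that they lie in distinct cells for all
$x$ outside a set of measure at most $1/Q$. (Identify $X$ with $[0,1)$ and use
sufficiently short intervals.)

Select each cell independently with probability $p=1/(Q\,\#B)$. Let $R$ be the
union of the selected cells, and put
\[
  F=\bigcup_{b\in B}T^{-(H-b)}R,\qquad G=\bigcup_{d\in D}T^{-(H-d)}R.
\]
The expectation of $\mu(F)$ is at most $p\,\#B=1/Q$. A point outside the
exceptional set misses $G$ with probability $(1-p)^{\#D}\le e^{-Q}<1/Q$, so the
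expectation of $\mu(X\setminus G)$ is at most $2/Q$. Fix a selection with
$\mu(F)+\mu(X\setminus G)\le3/Q$.

Let $x\in G$, say $T^{H-d}x\in R$ with $d\in D$. Whenever $b=d+a_n$ lies in $B$,
we have $T^{H-b}(T^{a_n}x)=T^{H-d}x\in R$, and so $T^{a_n}x\in F$. By
\eqref{eq:BD},
\begin{equation}\label{eq:F}
  \mu(F)\le\frac3Q\quad\text{and}\quad
  \mu\Bigl\{x:\sup_{N\ge Q}\A_{n\in[N]}\one_F(T^{a_n}x)\ge1-\frac3Q\Bigr\}
  \ge1-\frac3Q.
\end{equation}

Now regard $\Sigma$, modulo null sets, as a complete metric space with distance
$\mu(E\triangle E')$. For $j\ge1$ let
\[
  W_j(E)=\Bigl\{x:\sup_{N\ge j}\A_{n\in[N]}\one_E(T^{a_n}x)>1-\frac1j\Bigr\},
  \qquad
  \cU_j=\Bigl\{E:\mu(W_j(E))>1-\frac1j\Bigr\}.
\]
Each $\cU_j$ is open. Indeed, if $E\in\cU_j$, then the defining inequality
already holds with the supremum restricted to $j\le N\le M$ for some $M$, and
replacing $E$ by $E'$ changes these averages only on a set of measure at most
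$M\mu(E\triangle E')$. Each $\cU_j$ is also dense: for any $E$ and any $Q>3j$,
\eqref{eq:F} shows that $E\cup F$ belongs to $\cU_j$ and is within $3/Q$ of $E$.

Complementation is an isometry of $\Sigma$ onto itself. By Baire's theorem, the
sets $E$ for which both $E$ and $X\setminus E$ lie in every $\cU_j$ are therefore
dense. Choose one with $\mu(E)<\epsilon$. The sets $W_j(E)$ decrease with $j$
while their measures tend to $1$, so all of them have full measure. This is the
first equality in \eqref{eq:sso}. The same reasoning for $X\setminus E$ gives
the second.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item \emph{Source of the gain.} When indices have to be kept $K$ apart, the
grid method spends one block on each cube, so it needs at least exponentially
many blocks in terms of $K$. In Lemma~\ref{lem:count} each block adds about
$1/(QK)$ to the lower bound for $\#D/\#B$, so linearly many suffice. There are
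about $\log N$ blocks below $N$, which accounts for the change from
$\log\log n$ to $\log n$.

\item \emph{A more general condition.} The proof applies to every strictly
increasing sequence satisfying \eqref{eq:gap} for some nondecreasing
$k\colon\mathbb{N}\to\mathbb{N}$ with
\begin{equation}\label{eq:series}
  \sum_m\frac1{m\,k(m)}=\infty .
\end{equation}
Indeed, $\sum_i1/k(Q^i)$ then diverges by Cauchy condensation, and
$s_i/Q^i\ge1/(QK_i)-Q^{-i}$. In particular, $1/\log n$ in \eqref{eq:growth} may
be replaced by $c/\log n$ for any $c>0$: take
$k(m)=\lceil(2/c)\log m\log\log m\rceil$ for $m\ge3$.

\item \emph{Other probability spaces.} Aperiodicity and the Lebesgue space
assumption served only to produce the finite partition. The levels of a tall
Rokhlin tower of nearly full measure, together with its complement, also form
such a partition. So the theorem holds in every system for which Rokhlin's lemma
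is valid.
\end{enumerate}
\end{remarks}

\section{Open problems}

Theorem~\ref{thm:main} and the example in~\cite{JLW} determine the critical
power of $\log n$, but not the lower order factors. Under the hypothesis below,
our derivation of \eqref{eq:gap} needs $k(m)$ of order $\log m\,(\log\log m)^2$,
and then \eqref{eq:series} fails.

\begin{problem}
Must a sequence of positive integers with
\[
  \frac{a_{n+1}}{a_n}\ge1+\frac1{\log n\,\log\log n}\qquad\text{for all large }n
\]
be strong sweeping out?
\end{problem}

\end{document}
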